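\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\srf}{\mathrm{SRF}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Errors in multivariate Prony systems]{Error amplification in multivariate Prony systems with a typical cluster of near-colliding nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A signal $F=\sum_{j=1}^d a_j\delta(x-x_j)$ in $\R^n$, with real amplitudes, is to be recovered from its Fourier transform on a ball of radius $\Omega$, known up to an error $\e$. The nodes form a cluster of size $h$, with super-resolution factor $\srf=d^{1/n}/(\Omega h)\ge1$. For the worst clusters the error is amplified by $\srf^{2d-1}$, in every dimension.

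We prove that for typical clusters the exponent is given by counting parameters. Let $D\approx((n+1)!\,d)^{1/n}$ be the least degree in which there are as many moments as unknowns. For a random cluster, the amplification lies between $(\srf/C)^D$ and $(C\,\srf)^{D+1}$ whenever $\e\le(C\,\srf)^{-D-3}$. The constant $C$ is independent of $d$, and no assumption is made on the competing $d$-node signals. This determines the resolution limit of such clusters up to a constant factor when $\e\ge e^{-D^2}$.

The main step is a quantitative form of generic identifiability, three degrees above the parameter count.
\end{abstract}

\maketitle

\section{Introduction}

On the line, the reconstruction of $d$ near-colliding spikes is well understood. Akinshin, Goldman and Yomdin \cite{AGY} described the set of signals compatible with noisy measurements, and showed that a cluster of size $h$ amplifies the noise by a factor of order $h^{-(2d-1)}$.

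Images, however, have two or three dimensions. The exponent $2d-1$ is still the worst one there, because the nodes may be collinear. Typical clusters are expected to behave much better \cite{DB}. The purpose of this paper is to determine how much better, for any number of nodes.

\subsection{Setting of the problem}

Fix $n\ge1$ and $d\ge2$. Let $\mathcal P_d=\R^N$, with $N=(n+1)d$, be the parameter space of the signals
$$F=\sum_{j=1}^d a_j\delta(x-x_j),\qquad a_j\in\R,\quad x_j\in\R^n .$$
Zero amplitudes and repeated nodes are allowed. For vectors, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the maximum norm. Put $\hat F(\xi)=\sum_j a_je^{-i\xi\cdot x_j}$.

\begin{definition}
The error set $E_\e(F)$ consists of all $F'\in\mathcal P_d$ such that $|\hat F'(\xi)-\hat F(\xi)|\le\e$ for $|\xi|\le\Omega$.
\end{definition}

The nodes of $F'$ may lie anywhere, and its amplitudes may have any size.

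The number of monomials of degree at most $k$ is $M_k=\binom{n+k}{n}$. The \emph{critical degree} is
$$D=\min\{k: M_k\ge N\}.$$
Elementary estimates give
\begin{equation}\label{eq:D}
((n+1)!\,d)^{1/n}-n\le D\le((n+1)!\,d)^{1/n},\qquad d^{1/n}-1\le D\le 2d .
\end{equation}
On the line $D=2d-1$. For $d=100$ this is $199$, whereas $D=23$ in the plane and $D=12$ in space.

\subsection{Normalization}

Let $x_j=\kappa+hu_j$ with $u_j\in[-1,1]^n$. As in \cite{AGY}, we call $G=\sum_j a_j\delta_{u_j}$ the \emph{model signal} of $F$. The same change of variable takes any $F'$ to a signal $G'$ with parameters $(a_j',u_j')$. Let $\dist(G',G)$ be the maximum norm distance between the parameter vectors, minimized over the numberings of the nodes. The \emph{worst case reconstruction error} is
$$\rho(F,\e)=\sup_{F'\in E_\e(F)}\dist(G',G).$$
Any $d$-node fit to data with noise $\e/2$ recovers the amplitudes within $\rho$ and the nodes within $h\rho$. Conversely, such data need not distinguish $F$ from a given member of $E_\e(F)$. We put
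$$\omega=\Omega h,\qquad \Delta=hd^{-1/n},\qquad \srf=(\Omega\Delta)^{-1},$$
so that $\Delta$ is of the order of the mean spacing of the nodes.

\begin{definition}[Random cluster]
Let $B\ge1$. We call $F$, and also $G$, a $B$-random cluster if the pairs $(a_j,u_j)$ are independent and each has a density on $[-1,1]^{n+1}$ bounded by $B$.
\end{definition}

The densities may depend on $j$. Thus the definition includes positive amplitudes. It also includes an \emph{arbitrary} cluster whose model parameters are perturbed uniformly in intervals of length $\sigma$, with $B=\sigma^{-n-1}$.

We fix a failure probability $\beta\in(0,1)$ and put $\Lambda=2B/\beta$. Unless stated otherwise, $c$ is a positive constant depending only on $n$, and $C$ is a constant of the form $\Lambda^c$. Their values may change from line to line. \emph{They never depend on $d$.}

\subsection{Sketch of the main results}

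Each of the first three statements holds for a $B$-random cluster with probability at least $1-\beta$.

\begin{enumerate}
\item \emph{If $\srf\ge1$ and $\e\le(C\,\srf)^{-D-3}$, then
$$(\srf/C)^D\,\e\ \le\ \rho(F,\e)\ \le\ (C\,\srf)^{D+1}\,\e$$
(Theorems \ref{thm:upper} and \ref{thm:lower}).}

\item \emph{For $e^{-D^2}\le\e\le1$, the transition between exponentially small and polynomially large errors occurs at the spacing $\Delta\asymp\e^{1/D}/\Omega$ (Corollary \ref{cor:limit}).}

\item \emph{The moments of degree at most $D+3$ determine $G$ among all $d$-node signals, and this remains true with noise $C^{-D}$ and condition number $C^D$ (Theorem \ref{thm:global}). The moments of degree less than $D$ do not determine $G$ (Theorem \ref{thm:variety}).}

\item \emph{For fixed $n\ge2$ and $d>(n+2)/2$, apart from six pairs $(n,d)$, almost every cluster has exponent exactly $D$ (Theorem \ref{thm:fixed}).}
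\end{enumerate}

The difficulty is to exclude distant competitors in (3). Suppose that such a competitor $G'$ exists. A Sard type estimate lets $G'$ follow $G$ smoothly, in all but about $d/D$ directions, so the two tangent spaces almost coincide. A second application of the estimate shows that changing the amplitudes of $G$ essentially amounts to changing the amplitudes of $G'$. Multiplication by polynomials then removes the exceptional directions, and forces the nodes to agree.

\subsection{Organization of the text}

Section \ref{sec:related} reviews earlier work. Section \ref{sec:local} constructs the interpolation polynomials that invert the Prony mapping locally. Section \ref{sec:global} treats the error set in terms of moments, and Section \ref{sec:error} derives the bounds for Fourier data. The Sard type estimate is proved in Appendix \ref{app}.

\section{Related work and discussion}\label{sec:related}

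\subsection{Super-resolution of clusters}

The study of noise amplification as a power of $\srf$ goes back to Donoho \cite{Do}. The exponent $2d-1$ was established on a grid in \cite{DN} and off the grid in \cite{AGY,BGY}. Liu and Zhang \cite{LZ} obtained it as the worst case in $\R^n$.

The influence of the shape of a cluster has mostly been studied through the smallest singular value of the Fourier matrix, which governs the linear problem with known nodes \cite{KN,Li,DB}. It also appears in the convex recovery of positive spikes \cite{PP}. The closest work is that of Diab and Batenkov \cite{DB}. They find the orders of all singular values for a fixed number of nodes, and prove the on-grid min-max exponent $2d-1$. They point out that generic clusters should be more stable, and leave off-grid bounds to future work.

The scale $d^{1/n}$ also appears in lower bounds for Gaussian mixtures \cite{ABGRV}. Prony type methods \cite{KPRO} need a moment matrix of rank $d$, hence moments of degree at least about $2(n!\,d)^{1/n}$. For $n\ge2$ this exceeds $D$ by a constant factor.

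\subsection{Generic identifiability}

The moments of degree at most $k$ are, up to multinomial factors, the coefficients of the form $\sum_j a_j(y_0+u_j\cdot y)^k$. Generic local and global uniqueness of such decompositions are the theorems of Alexander and Hirschowitz \cite{AH} and of Chiantini, Ottaviani and Vannieuwenhoven \cite{COV}. These results are qualitative. We use them only in Theorem \ref{thm:fixed}. Local condition numbers are studied in \cite{BV}, and robust uniqueness in Kruskal's range in \cite{BCV}.

Our proof of Theorem \ref{thm:global} is a quantitative version of Terracini's lemma and of the weak defectivity argument of Chiantini and Ciliberto \cite{CC}. The appendix belongs to the quantitative Sard theory of \cite{YC,LRT}, and uses a standard deformation from \cite{BPR}.

\subsection{What is not proved}

We give no efficient algorithm, and we do not treat complex amplitudes. The bounds uniform in $d$ leave a gap of one in the exponent of the error, and of three in the exponent of the admissible noise. The first gap cannot be closed for all $(n,d)$: two nodes in the plane have exponent $3=D+1$. Finally, our lower bound saturates at an error of order $d^{-6}$ rather than at the mean spacing.

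\section{Prony mapping and its local inversion}\label{sec:local}

\subsection{Prony mapping}

We regard a signal as the functional $G(p)=\sum_j a_jp(u_j)$ on polynomials. The Prony mapping is $PM_k(G)=(G(u^\alpha))_{|\alpha|\le k}$.

For a polynomial $p$, let $\|p\|$ be the sum of the absolute values of its coefficients. For a functional $\mu$, put $\|\mu\|_k=\max_{|\alpha|\le k}|\mu(u^\alpha)|$. If $\deg p\le r\le k$, then
$$|\mu(p)|\le\|p\|\,\|\mu\|_r,\qquad \|p\mu\|_{k-r}\le\|p\|\,\|\mu\|_k .$$

We write $X\lesssim Y$ for $X\le\Lambda^{cD}Y$. By \eqref{eq:D}, factors such as $c^D$ and $(\Lambda d)^{c\log d}$ are $\lesssim1$. In particular, the choice among the standard norms on a space of dimension at most $cd$ does not matter. We often use $M_{k+1}\le(n+1)M_k$.

The Remez inequality of \cite{BG} states that
$$\max_Q|p|\le(4n|Q|/|E|)^r\sup_E|p|$$
for $E\subset Q=[-1,1]^n$ and $\deg p\le r$. Expansion in Chebyshev polynomials gives $\|p\|\le c^r\max_Q|p|$. Since $u_j$ has density at most $2B$, there is $c_0=c_0(n)\ge1$ such that
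\begin{equation}\label{eq:remez}
\mathbb P\big(|p(u_j)|<(\tau/c_0B)^r\|p\|\big)\le\tau
\end{equation}
for $0<\tau\le1$, $r\ge1$ and $p\neq0$ of degree at most $r$.

\subsection{Interpolation at random nodes}

\begin{lemma}\label{lem:subsets}
There is $A_0=A_0(n)$ such that the following hold with probability at least $1-\beta/4$.
\begin{enumerate}
\item $|a_j|\ge(c\Lambda d)^{-1}$ and $\|u_i-u_j\|\ge(c\Lambda d^2)^{-1}$ for all $i\ne j$.
\item For every $J\subset\{1,\dots,d\}$ and $j\notin J$ there is a polynomial $p_{J,j}$ of degree at most $A_0|J|^{1/n}$, with $\|p_{J,j}\|\lesssim1$, which equals $1$ at $u_j$ and vanishes at $u_i$ for $i\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a union bound, (1) fails with probability at most $\beta/8$.

Let $r\ge1$ satisfy $M=M_r\le d/2$. Put
$$v(u)=M^{-1/2}(u^\alpha)_{|\alpha|\le r},\qquad \tau_r=\frac{\beta M^2}{100d^2},\qquad \gamma_r=M^{-1/2}\Big(\frac{\tau_r}{c_0B}\Big)^r .$$
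Then $|v(u_i)|\le1$ and $1<\gamma_r^{-1}\le(\Lambda d/M)^{cr}$. By \eqref{eq:remez}, the vector $v(u_i)$ is closer than $\gamma_r$ to a given proper subspace with probability at most $\tau_r$.

Scan a given set of $2M$ indices in order. Keep an index if its vector is at distance at least $\gamma_r$ from the span of those already kept. If fewer than $M$ are kept, then at least $M$ were rejected while the span was proper. This has probability at most $4^M\tau_r^M$. Summing over all sets and all $r$ gives at most $\sum_r(e^2\beta/100)^{M_r}\le\beta/8$. We assume from now on that every scan keeps $M$ indices.

The kept vectors span a parallelepiped of volume at least $\gamma_r^M$. Among their subsets choose $Y$ maximizing $\operatorname{vol}(Y)\gamma_r^{-2|Y|}$. The maximum is at least $\gamma_r^{-M}$ and $\operatorname{vol}(Y)\le1$, so $|Y|\ge M/2$. By maximality, each vector of $Y$ is at distance at least $\gamma_r^2$ from the span of the others. Hence the nodes in $Y$ have Lagrange polynomials $\ell_i^Y$ of degree at most $r$ and norm at most $\gamma_r^{-2}$. For $j\notin Y$ the polynomial
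\begin{equation}\label{eq:factor}
1-|u-u_j|^2\sum_{i\in Y}\frac{\ell_i^Y(u)}{|u_i-u_j|^2}
\end{equation}
vanishes on $Y$ and equals $1$ at $u_j$. Its degree is at most $3r$, and its norm is at most $(\Lambda d)^c\gamma_r^{-2}$.

Now exhaust $J$ greedily. If $m_\nu\ge2M_1$ indices remain at step $\nu$, take the largest $r_\nu$ with $2M_{r_\nu}\le m_\nu$, and remove a set $Y$ as above. Then
$$M_{r_\nu}\ge\frac{m_\nu}{2(n+1)},\qquad r_\nu\le cm_\nu^{1/n},\qquad m_{\nu+1}\le\Big(1-\frac1{4(n+1)}\Big)m_\nu .$$
Let $p_{J,j}$ be the product of the factors \eqref{eq:factor}, and of $|u-u_i|^2/|u_j-u_i|^2$ for each of the fewer than $2M_1$ indices left over. There are at most $c\log d$ factors, and the total degree is at most $A_0|J|^{1/n}$. The norm is $\lesssim1$ because
$$\sum_\nu r_\nu\log\frac{\Lambda d}{M_{r_\nu}}\le c\,d^{1/n}\log\Lambda\sum_\nu\Big(\frac{m_\nu}d\Big)^{1/(2n)}\le cD\log\Lambda.\qedhere$$
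\end{proof}

Let $D_0=\min\{k:M_k\ge d\}$. Fix $\eta=\eta(n)\in(0,1)$ so small that $r_0=\lfloor A_0\lfloor\eta d\rfloor^{1/n}\rfloor$ satisfies
\begin{equation}\label{eq:eta}
r_0\le D_0,\qquad D_0+r_0\le D\qquad\text{for all }d\ge2 .
\end{equation}
This is possible because $D_0\sim(n!\,d)^{1/n}$ and $D\sim((n+1)!\,d)^{1/n}$, while $r_0=0$ for $d<1/\eta$. Put
$$q=D+3,\qquad b=\Big\lceil\frac d{n(n+1)D}\Big\rceil,$$
and split $\{1,\dots,d\}$ into fixed \emph{blocks} of sizes between $b$ and $2b-1$. A \emph{double zero} of a polynomial is a point where it vanishes together with its gradient.

\begin{proposition}\label{prop:regular}
With probability at least $1-\beta/2$, the conclusions of Lemma \ref{lem:subsets} hold together with the following. We then call $G$ \emph{regular}.
\begin{enumerate}
\item The nodes have Lagrange polynomials $\ell_1,\dots,\ell_d$ of degree at most $D_0$ and norm $\lesssim1$.
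\item There is a linear operator that interpolates values and gradients at all nodes by polynomials of degree at most $D+1$, and its norm is $\lesssim1$.
\item For every $j$ outside a set $S_0$ of size at most $\eta d/(4n)$, there is a polynomial $\phi_j$ of degree at most $q$ and norm $\lesssim1$, with double zeros at all nodes. Its Hessian is the identity at $u_j$ and vanishes at the other nodes of the block of $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $j$ choose three polynomials of norm $1$, as Borel functions of the nodes other than $u_j$:
\begin{itemize}
\item $g_j^0$, of degree at most $D_0$, vanishing at the other nodes;
\item $g_j^1$, of degree at most $D$, with double zeros at the other nodes;
\item $g_j^2$, of degree at most $D+1$, with double zeros at the other nodes and zero Hessian at the other nodes of the block of $j$.
\end{itemize}
They exist by counting conditions. For the third one, note that
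$$M_{D+1}-M_D=\frac{nM_D}{D+1}\ge\frac dD>(2b-2)\frac{n(n+1)}2 .$$
Put $\tau=\eta\beta/(48n)$. Let $S_0$ be the set of $j$ for which one of the three values $|g_j^i(u_j)|$ is less than $(\tau/c_0B)^q$. By \eqref{eq:remez} and independence, $\mathbb E|S_0|\le3\tau d$. So $|S_0|\le\eta d/(4n)$ with probability at least $1-\beta/4$.

For $j\notin S_0$ take $\ell_j=g_j^0/g_j^0(u_j)$ and $\phi_j=|u-u_j|^2g_j^2/(2g_j^2(u_j))$. Multiplying $g_j^1$ by affine functions gives any value and gradient at $u_j$, with double zeros at all other nodes.

For $j\in S_0$ let $p=p_{S_0\setminus\{j\},j}$, which has degree at most $r_0$. Take $\ell_j=p-\sum_{i\notin S_0}p(u_i)\ell_i$. For (2), multiply $p^2$ by affine functions. Then cancel the values and gradients at the nodes outside $S_0$ with the polynomials already constructed. The degrees are as claimed by \eqref{eq:eta}.
\end{proof}

\section{The geometry of the error set of a random cluster}\label{sec:global}

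\subsection{Above the critical degree}

\begin{theo}[Global inversion]\label{thm:global}
Let $G$ be a $B$-random cluster. With probability at least $1-\beta$, $G$ is regular and every $G'\in\mathcal P_d$ with $\|G'-G\|_{D+3}\le C^{-D}$ satisfies
$$\dist(G',G)\le C^D\|G'-G\|_{D+1}.$$
\end{theo}

\begin{proof}
Put $\e_0=\Lambda^{-c_1D}$ and $\gamma=\e_0^{1/5}$. The constant $c_1=c_1(n)$ is chosen last, and no implied constant depends on it. Put $s=\lfloor\eta b/(4n)\rfloor$, so that $D(s+1)\ge d/c$.

\smallskip\noindent\emph{Step 0: two families of sets.}
For $1\le j\le d$ and $0\le k\le d$, let $Z_1(j,k)$ be the set of pairs $(G,G')$, where $G'=\sum_{l=1}^ka_l'\delta_{u_l'}$, such that
\begin{equation}\label{eq:Z1}
\|G'-G\|_q\le\e_0,\qquad |u_l'-u_j|^2\ge\gamma^2\quad(l=1,\dots,k).
\end{equation}
On it we consider the map $\Psi=PM_q(G'-G)/\e_0$.

For $S\subset\{1,\dots,d\}$, let $Z_2(j,k,S)$ be the set of triples $(G,G',f)$, where $f$ is a polynomial of degree at most $q$, that satisfy \eqref{eq:Z1} and
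\begin{equation}\label{eq:Z2}
\begin{gathered}
\text{all coefficients of $f$ are at most $K_1$ in absolute value},\\
|\partial^\alpha f(u_i)|\le K_1\e_0\quad(|\alpha|\le1,\ i\le d),\qquad f\text{ has double zeros at all }u_l',\\
(\det\Hess f(u_i))^2\ge(4nd)^{-2n}\quad(i\notin S).
\end{gathered}
\end{equation}
The number $K_1\lesssim1$ is fixed in Step 1. Here $\Psi$ consists of $PM_q(G'-G)/\e_0$, the coefficients of $f/K_1$, and the numbers $\partial^\alpha f(u_i)/(K_1\e_0)$ with $|\alpha|\le1$.

Write each inequality as $g=y^2$ with a slack variable $y$, and sum the squares of all the equations. Then Theorem \ref{thm:sard} applies to each of these sets, with $A$ depending only on $n$. In its notation, $\theta=G$, $z_l=u_l'$, and $y$ collects $a'$, $f$ and the slack variables. Its bound does not depend on $\e_0$ or $K_1$.

The density of $G$ is at most $B^d$. So the probability that $G$ is exceptional for one of the sets is at most
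$$d(d+1)(2^d+1)\,B^dc^d(q/K)^{s+1}.$$
Since $D(s+1)\ge d/c$, this is at most $\beta/2$ for some $K\lesssim1$, which we now fix. From now on $G$ is regular and not exceptional.

Suppose that $G$ lies in the projection of $Z_1(j,k)$, and take the least such $k$. Then every $G'$ in the fiber has distinct nodes, since equal nodes could be merged. So Theorem \ref{thm:sard} provides a local section and a subspace $W$ of codimension at most $s$. The same applies to $Z_2(j,k,S)$.

We denote by a dot the derivative along the section in a direction $v=(\dot a,\dot u)\in\R^N$. Thus
$$\dot G_v(p)=\sum_i\big(\dot a_i\,p(u_i)+a_i\,\dot u_i\cdot\nabla p(u_i)\big),$$
and similarly for $\dot G_v'$. For both families,
\begin{equation}\label{eq:tangent}
\|\dot G_v-\dot G_v'\|_q\lesssim\e_0\|v\|\qquad(v\in W).
\end{equation}
In Steps 1--3 we assume that \eqref{eq:Z1} holds for some $j$ and $G'$, and derive a contradiction.

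\smallskip\noindent\emph{Step 1: a common normal with nondegenerate Hessians.}
Take the section of $Z_1(j,k)$. Let $\mathcal H'$ be the space of $f$ of degree at most $q$ that have double zeros at all $u_l'$ and satisfy $\dot G_v(f)=0$ for $v\in W^\perp$. Then $\dim\mathcal H'\ge M_q-N-s$.

For $f\in\mathcal H'$ we have $\dot G_v'(f)=0$. So \eqref{eq:tangent} gives $|\dot G_v(f)|\lesssim\e_0\|v\|\,\|f\|$ for all $v\in\R^N$. As $|a_i|\gtrsim1$, the values and gradients of $f$ at the nodes $u_i$ are $\lesssim\e_0\|f\|$. Their interpolant $Rf$ from Proposition \ref{prop:regular}(2) satisfies $\|Rf\|\lesssim\e_0\|f\|$, and hence $\|Rf\|\le\|f\|/2$.

Let $\mathcal H$ be the space of polynomials of degree at most $q$ with double zeros at all $u_i$. It has dimension $M_q-N$. The map $f\mapsto f-Rf$ is injective on $\mathcal H'$, so its image $\mathcal H''$ has codimension at most $s$ in $\mathcal H$.

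For a block $J$, the vectors $\zeta\in\R^{J\setminus S_0}$ with $\sum\zeta_i\phi_i\in\mathcal H''$ form a subspace of codimension at most $s$. Take an extreme point $\zeta$ of its intersection with the cube $\|\zeta\|\le1$. All but at most $s$ of its coordinates are $\pm1$. Put $g_J=\sum\zeta_i\phi_i$. Let $S$ consist of $S_0$ and of the indices, in all blocks, with $|\zeta_i|<1$. Then
\begin{equation}\label{eq:S}
|S|\le\frac{\eta d}{4n}+\frac{sd}b\le\frac{\eta d}{2n}.
\end{equation}

Let $g=\sum_Jt_Jg_J$, with $t_J$ independent and uniform in $[-1,1]$. For $i\in J\setminus S$, the Hessian of $g$ at $u_i$ is $\pm t_JI$ plus a symmetric matrix independent of $t_J$. It has an eigenvalue smaller than $1/(2nd)$ in absolute value with probability at most $1/(2d)$. So we can choose the $t_J$ such that this happens for no $i\notin S$.

Write $g=f-Rf$ with $f\in\mathcal H'$. Then $\|f\|\le2\|g\|\lesssim1$ and $\|f-g\|\lesssim\e_0$. Therefore $f$ satisfies \eqref{eq:Z2} for a suitable $K_1\lesssim1$, and $G$ lies in the projection of $Z_2(j,k,S)$.

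\smallskip\noindent\emph{Step 2: amplitudes follow amplitudes.}
Now take the least $k$ for this $Z_2(j,k,S)$, with the corresponding section $(G',f)$ and subspace $W$. Put $H_i=\Hess f(u_i)$. For $i\notin S$ we have $\|H_i^{-1}\|\lesssim1$ by \eqref{eq:Z2}. For $v\in W$, the bound on the differential of $\Psi$, together with $\|\nabla f(u_i)\|\lesssim\e_0$, gives
\begin{equation}\label{eq:fdot}
\|\dot f_v\|\lesssim\|v\|,\qquad|\dot f_v(u_i)|\lesssim\e_0\|v\|,\qquad\|\nabla\dot f_v(u_i)+H_i\dot u_i\|\lesssim\e_0\|v\| .
\end{equation}
Differentiating the identity $f(u_l')=0$, and using $\nabla f(u_l')=0$, we also get
\begin{equation}\label{eq:exact}
\dot f_v(u_l')=0\qquad\text{for all $v$ and $l$}.
\end{equation}

For $v=(\dot a,\dot u)$ define $v^*=(0,\dot u^*)$, where $\dot u_i^*=a_i^{-1}H_i^{-1}\dot u_i$ for $i\notin S$ and $\dot u_i^*=0$ for $i\in S$. Then $\|v^*\|\lesssim\|v\|$. Consider the subspace
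$$U=\{v\in W:\ v^*\in W,\quad\dot u_i=0\ (i\in S),\quad\dot u_l'=0\ (l\le k)\}.$$
By \eqref{eq:S},
$$\dim U\ge N-2s-n|S|-nk\ge d-\eta d .$$

Let $\mathcal L$ be the span of $\delta_{u_1'},\dots,\delta_{u_k'}$. For $v\in U$ we have $\dot G_v'\in\mathcal L$, so $\dot G_v'(\dot f_{v^*})=0$ by \eqref{eq:exact}. Then \eqref{eq:tangent} and \eqref{eq:fdot} give $|\dot G_v(\dot f_{v^*})|\lesssim\e_0\|v\|^2$. On the other hand, \eqref{eq:fdot} applied to $v^*$ gives
$$\Big|\dot G_v(\dot f_{v^*})+\sum_i|\dot u_i|^2\Big|\lesssim\e_0\|v\|^2 .$$
Hence $\|\dot u\|\lesssim\sqrt{\e_0}\,\|v\|$, and in particular $\|v\|=\|\dot a\|$. So the projection $U_0\subset\R^d$ of $U$ to the amplitudes has codimension at most $\eta d$. By \eqref{eq:tangent},
\begin{equation}\label{eq:U0}
\inf_{\mu\in\mathcal L}\Big\|\sum_i\zeta_i\delta_{u_i}-\mu\Big\|_q\lesssim\sqrt{\e_0}\,\|\zeta\|\qquad(\zeta\in U_0).
\end{equation}

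\smallskip\noindent\emph{Step 3: removing the exceptional directions.}
Choose a set $I$ of $\dim U_0$ coordinates on which a basis of $U_0$ has the largest minor in absolute value. By Cramer's rule, for each $i\in I$ there is $\zeta\in U_0$ with $\|\zeta\|=1$, $\zeta_i=1$, and $\zeta_l=0$ for all other $l\in I$. The complement $J$ of $I$ has at most $\eta d$ elements.

The space $\mathcal L$ is invariant under multiplication by polynomials. Multiplying \eqref{eq:U0} by $p_{J,i}$ shows that $\delta_{u_i}$, for $i\in I$, is at distance $\lesssim\sqrt{\e_0}$ from $\mathcal L$ in the norm $\|\cdot\|_{q-r_0}$. For $i\in J$, the functional $p_{J\setminus\{i\},i}\,G$ equals $a_i\delta_{u_i}$ plus a combination of the $\delta_{u_l}$, $l\in I$, with coefficients $\lesssim1$. By \eqref{eq:Z1} it is at distance $\lesssim\e_0$ from $\mathcal L$. So the same conclusion holds for $i\in J$.

By \eqref{eq:eta} we have thus found a $d\times k$ matrix $\Gamma$ with
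$$\Big\|\delta_{u_i}-\sum_l\Gamma_{il}\delta_{u_l'}\Big\|_{D_0+2}\lesssim\sqrt{\e_0}\qquad(i=1,\dots,d).$$
Let $V_{li}=\ell_i(u_l')$ and $\lambda(u)=|u-u_j|^2$. Testing on the Lagrange polynomials and on their products with $\lambda$, we get
$$\Gamma V\approx I_d,\qquad\Gamma\diag(\lambda(u_l'))\,V\approx\diag(\lambda(u_i)),$$
with errors $\lesssim\sqrt{\e_0}$. Hence $k=d$, the matrices $\Gamma$ and $V$ are invertible, and
$$V^{-1}\diag(\lambda(u_l'))\,V=(\Gamma V)^{-1}\,\Gamma\diag(\lambda(u_l'))\,V\approx\diag(\lambda(u_i)).$$
Here $\lambda(u_j)=0$, while $\lambda(u_i)\gtrsim1$ for $i\ne j$. So the $j$-th Gershgorin disc is disjoint from the others and contains an eigenvalue. This gives $\lambda(u_l')\lesssim\e_0^{1/2}$ for some $l$. For large $c_1$, it contradicts $\lambda(u_l')\ge\gamma^2=\e_0^{2/5}$.

\smallskip\noindent\emph{Step 4: the local estimate.}
Let $G'\in\mathcal P_d$ satisfy $\|G'-G\|_q\le\e_0$. We have shown that every $u_j$ is within $\gamma$ of a node of $G'$. The nodes of $G$ are more than $2\gamma$ apart, so after renumbering $|u_j'-u_j|<\gamma$ for all $j$. Put
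$$\sigma=\max_j\max\big(|a_j'-a_j|,\ |a_j'|\,\|u_j'-u_j\|\big).$$
For $p$ of degree at most $D+1$, Taylor's formula gives
$$\Big|(G'-G)(p)-\sum_j\big((a_j'-a_j)p(u_j)+a_j'(u_j'-u_j)\cdot\nabla p(u_j)\big)\Big|\lesssim\gamma\sigma\|p\| .$$
By Proposition \ref{prop:regular}(2), $\sigma\lesssim\|G'-G\|_{D+1}+\gamma\sigma$. For large $c_1$ the last term can be absorbed. Then $\sigma\lesssim\e_0$, so $|a_j'|\gtrsim1$, and $\dist(G',G)\lesssim\sigma\lesssim\|G'-G\|_{D+1}$.
\end{proof}

\subsection{Below the critical degree}

Following \cite{AGY}, we call the fiber of $PM_k$ through $G$ the \emph{Prony variety} $S_k(G)$. The variety $S_{D-1}(G)$ is defined by fewer than $N$ equations. We need to know that its real part extends a definite distance from $G$.

\begin{theo}\label{thm:variety}
Let $G$ be a $B$-random cluster. With probability at least $1-\beta$, for every $0<\sigma\le(Cd^6)^{-1}$ there is $G'\in S_{D-1}(G)$ with $\dist(G',G)=\sigma$.
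\end{theo}

\begin{proof}
Let $m<N$ be the maximal rank of the Jacobian of $PM_{D-1}$, and let $P\not\equiv0$ be one of its $m\times m$ minors. Suppose that $P$ has no zero in the closed cube of radius $\sigma$ about $G$. By the constant rank theorem, $S_{D-1}(G)$ is a manifold there, and the $N-m$ parameters not involved in the columns of $P$ are local coordinates on it. Such a coordinate attains its maximum over the intersection of $S_{D-1}(G)$ with the cube at a boundary point $G'$. If $\sigma$ is less than half the separation of the nodes, then $\dist(G',G)=\sigma$.

The separation is controlled by Lemma \ref{lem:subsets}(1). It remains to find a cube free of zeros. We compare successive derivatives, as in \cite{Ka}. The polynomial $P$ has degree at most $L=(n+1)D$ in each variable, and total degree at most $ND$.

For a univariate polynomial $p$ of degree at most $L$, the set $\{|p'|>\lambda|p|\}$ lies within $L/\lambda$ of the roots. So it has length at most $2L^2/\lambda$. For a vector $p$ of such polynomials, the bound is $4L^2/\lambda$. Indeed, let $g$ be a standard Gaussian vector. At a point where $|p'|>\lambda|p|>0$, we have $|g\cdot p'|>\lambda|g\cdot p|$ with probability at least $1/2$, by symmetry. Now apply the scalar bound and Fubini's theorem.

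Let $\nabla^iP$ be the vector of all ordered partial derivatives of order $i$. For each of the $N$ variables $\theta_\nu$ and each $i<ND$,
$$\mathbb P\big(|\partial_{\theta_\nu}\nabla^iP(G)|>\lambda|\nabla^iP(G)|\big)\le2^{n+2}BL^2/\lambda .$$
Take $\lambda=c\Lambda d^2D^3$. With probability at least $1-\beta/2$, none of these events occurs and $P(G)\ne0$. Then $|\nabla^iP(G)|\le(\sqrt N\lambda)^i|P(G)|$ for all $i$, and Taylor's formula gives
$$|P(G+v)-P(G)|\le\big(e^{N\lambda\|v\|}-1\big)|P(G)| .$$
So $P$ has no zero for $\|v\|\le1/(2N\lambda)$. Finally, $2N\lambda\le Cd^6$ by \eqref{eq:D}.
\end{proof}

\section{Worst case reconstruction error}\label{sec:error}

Note that $F'\in E_\e(F)$ if and only if $|\hat G'-\hat G|\le\e$ on the ball of radius $\omega$. We pass to moments by a real variant of the decimation used in \cite{BGY}. It makes no assumption on $G'$.

\begin{lemma}\label{lem:fourier}
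Let $G\in[-1,1]^N$, let $q\ge2$ be an integer, and let $0<\omega\le q$ and $t=\omega/(2q)$. Define
$$T(u)=t^{-1}(\sin tu^{(1)},\dots,\sin tu^{(n)}),\qquad TG=\sum_j a_j\delta_{T(u_j)} .$$
Let $F'\in E_\e(F)$ and $k\le q$.
\begin{enumerate}
\item We have $\|TG'-TG\|_k\le t^{-k}\e$.
\item Suppose that $|a_j|\ge1/L$ for all $j$, and that the nodes of $TG$ have Lagrange polynomials of degree at most $k$ and norm at most $L$. If
$$\max\big(\dist(TG',TG),\ t^{-k}\e\big)\le\sigma\le(8dq2^qL^2)^{-1},$$
then $\dist(G',G)\le2\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\alpha|\le q$, the function $T(u)^\alpha$ is a combination of exponentials with frequencies of length at most $\omega/2$. The absolute values of the coefficients add up to at most $t^{-|\alpha|}$. This proves (1).

For (2), number the nodes so as to realize $\dist(TG',TG)$. Test $G'-G$ on $\ell_j(T(u))e^{-i\xi\cdot u}$, where $|\xi|\le\omega/2$. Since $|\ell_j(T(u_l'))-\ell_j(T(u_l))|\le q2^qL\sigma$ and $|a_l'|\le2$, we get
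$$|a_j'e^{-i\xi\cdot u_j'}-a_je^{-i\xi\cdot u_j}|\le L\sigma+2dq2^qL\sigma .$$
Hence $|e^{-i\xi\cdot(u_j'-u_j)}-1|\le1/2$ for all such $\xi$, which forces $|u_j'-u_j|<2/\omega$. It follows that $\|tu_j'\|\le t+1/q\le1$. On this range the derivative of each coordinate of $T$ exceeds $1/2$, so $\|u_j'-u_j\|\le2\sigma$.
\end{proof}

\begin{theo}[Upper bound]\label{thm:upper}
Let $F$ be a $B$-random cluster, and fix $\Omega$ and $h$ with $\srf\ge1$. With probability at least $1-\beta$,
$$\rho(F,\e)\le(C\,\srf)^{D+1}\e\qquad\text{for all }0<\e\le(C\,\srf)^{-D-3}.$$
\end{theo}

\begin{proof}
Take $q=D+3$. By \eqref{eq:D}, we have $\omega\le d^{1/n}\le q$ and $2\le t^{-1}\le c\,\srf$. The map $T$ sends the cube injectively into itself, with Jacobian at least $2^{-n}$. So $TG$ is a $2^nB$-random cluster, and Theorem \ref{thm:global} applies to it.

Let $F'\in E_\e(F)$. For $C$ large enough, Lemma \ref{lem:fourier}(1) shows that $TG'$ satisfies the hypothesis of that theorem. Hence $\dist(TG',TG)\lesssim t^{-D-1}\e$. Since $TG$ is regular, Lemma \ref{lem:fourier}(2) applies with $k=D+1$ and $L\lesssim1$, after enlarging $C$ once more. It gives $\dist(G',G)\lesssim t^{-D-1}\e$.
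\end{proof}

\begin{theo}[Lower bound]\label{thm:lower}
Let $F$ be a $B$-random cluster. With probability at least $1-\beta$, for all $\Omega,h,\e>0$,
$$\rho(F,\e)\ge\min\big\{(Cd^6)^{-1},\ (\srf/C)^D\e\big\}.$$
\end{theo}

\begin{proof}
Take $G'\in S_{D-1}(G)$ at distance $\sigma$ from $G$, as in Theorem \ref{thm:variety}. Let $|\xi|\le\omega$, and let $R(u)$ be $e^{-i\xi\cdot u}$ minus its Taylor polynomial of degree $D-1$. Then $\hat G'(\xi)-\hat G(\xi)=(G'-G)(R)$.

On $\|u\|\le2$ we have $|R|\le(2\sqrt n\,\omega)^D/D!$, and the Lipschitz constant of $R$ in the maximum norm is at most $D$ times this bound. Therefore
\begin{equation}\label{eq:low}
|\hat G'(\xi)-\hat G(\xi)|\le\sigma d(D+1)\frac{(2\sqrt n\,\omega)^D}{D!}\le\sigma\Big(\frac c{\srf}\Big)^D .
\end{equation}
Now take for $\sigma$ the minimum in the statement.
\end{proof}

Applying both theorems with $\beta/2$ and enlarging $C$, we obtain the resolution limit.

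\begin{corollary}\label{cor:limit}
Let $F$ be a $B$-random cluster with $\Omega\Delta\le1$. With probability at least $1-\beta$, for all $0<\e\le1$:
\begin{enumerate}
\item if $\Omega\Delta\ge C\e^{1/(D+3)}$, then $\rho(F,\e)\le2^{-D}$;
\item if $\Omega\Delta\le C^{-1}\e^{1/D}$, then $\rho(F,\e)\ge(Cd^6)^{-1}$.
\end{enumerate}
For $\e\ge e^{-D^2}$ the two thresholds differ by a factor of at most $e^3C^2$.
\end{corollary}

If the constants may depend on the cluster, the gaps in the exponents can be removed for most $d$. We use the following two theorems, valid for $k\ge3$.
\begin{itemize}
\item By \cite{AH}, if $M_k\ge N$ then $PM_k$ is an immersion at a general point, unless $(k,n,d)$ is $(4,2,5)$, $(3,4,7)$ or $(4,4,14)$.
\item By \cite[Theorem 1.1]{COV}, if $M_k>N$ then a general sum of $d$ $k$-th powers of complex linear forms in $n+1$ variables has a unique decomposition of that length, unless $(k,n,d)$ is $(6,2,9)$, $(4,3,8)$ or $(3,5,9)$.
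\end{itemize}

\begin{theo}[Exact exponent]\label{thm:fixed}
Let $n\ge2$ and $d>(n+2)/2$, with
$$(n,d)\notin\{(2,5),(2,9),(3,8),(4,7),(4,14),(5,9)\}.$$
Put $D^*=D$ if $M_D>N$, and $D^*=D+1$ otherwise. For almost every $G\in[-1,1]^N$ there is $L=L(G)$ such that
$$L^{-1}(\Omega h)^{-D}\e\le\rho(F,\e)\le L(\Omega h)^{-D}\e$$
whenever $\Omega h\le1/L$ and $\e\le(\Omega h)^{D^*}/L$.
\end{theo}

\begin{proof}
The assumption on $d$ means that $D\ge3$. Put $\Phi=PM_{D^*}$. By the two theorems above, for almost every real $G$ the map $PM_D$ is an immersion at $G$, and $\Phi^{-1}(\Phi(G))$ consists of the renumberings of $G$.

Let $Y$ be the set of finite limits of $\Phi(G_i)$ with $G_i\to\infty$ in $\R^N$. Identify $\R^N$ semialgebraically with an open ball. Then $Y$ is a projection of the frontier of the graph of $\Phi$, so $\dim Y<N$ by \cite[Proposition 2.8.13]{BCR}. As $\Phi$ is generically an immersion, $\Phi(G)\notin Y$ for almost every $G$.

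For such $G$, every signal whose image is close to $\Phi(G)$ is close to a renumbering of $G$. Moreover, $PM_D$ is bi-Lipschitz near $G$, and node sets near that of $G$ have uniformly bounded Lagrange polynomials of degree at most $D$.

Apply Lemma \ref{lem:fourier} with $q=D^*$, and note that $TG\to G$ as $\omega\to0$. If $\omega$ and $\omega^{-D^*}\e$ are small, part (1) shows that $TG'$ is close to $G$, and then that $\dist(TG',TG)$ is at most a constant times $\omega^{-D}\e$. Part (2), with $k=D$, gives the upper bound.

The lower bound follows from \eqref{eq:low} and the first paragraph of the proof of Theorem \ref{thm:variety}, because $P(G)\ne0$ almost everywhere.
\end{proof}

\appendix
\section{Quantitative Sard theorem for sections}\label{app}

A bounded algebraic function of low degree can be steep only on a small set. The next theorem extends this to sections of an algebraic relation. A direct use of B\'ezout's theorem would give a factor $q^{cd}$. The symmetry between the nodes, and the low degree in the remaining variables, reduce this to $c^d$. That reduction is what allows Theorem \ref{thm:global} to use only three extra degrees.

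\begin{theo}\label{thm:sard}
Let $A,d,q\ge1$ be integers with $q^n\le Ad$. Let $0\le k\le d$ and $N,m,M\le Ad$. Consider variables $\theta\in\R^N$, $z\in(\R^n)^k$ and $y\in\R^m$. Let the symmetric group on $k$ letters fix $\theta$, permute $z_1,\dots,z_k$, and act on $y$ by some permutations of its coordinates.

Let $P\ge0$ and $\Psi_1,\dots,\Psi_M$ be invariant polynomials, of degree at most $Aq$ in $(\theta,z)$ and at most $A$ in $y$. Assume that $\|\Psi\|\le1$ on $Z=\{P=0\}$. Let $\Theta$ be the set of $\theta\in[-1,1]^N$ over which the fiber of $Z$ is nonempty and contains only points with pairwise distinct $z_l$.

Then, for every integer $s\ge0$ and every $K\ge1$, all $\theta\in\Theta$ outside a set of measure at most
$$c(n,A)^d\,(q/K)^{s+1}$$
have the following property. There are a $C^1$ section of $Z$ over a neighborhood of $\theta$, and a subspace $W\subset\R^N$ of codimension at most $s$, such that the differential at $\theta$ of $\Psi$ along the section has Euclidean operator norm at most $K$ on $W$.
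\end{theo}

\begin{proof}
\emph{A section.} Put $L=2A+2$ and
$$R(z,y)=\sum_{l,\nu}z_{l\nu}^{Lq}+\sum_iy_i^L .$$
Consider the $nk+m$ equations
\begin{equation}\label{eq:crit}
\nabla_{z,y}(P+tR)=0 .
\end{equation}
Let $Z_0$ be the set of points of $Z$ that are limits of real solutions $(\theta,z,y)$ of \eqref{eq:crit} as $t\to0^+$. It is semialgebraic and invariant.

The set $Z_0$ has a point over each $\theta\in\Theta$. Indeed, for $t>0$ the function $P+tR$ of $(z,y)$ attains its minimum. Comparison with a point of the fiber of $Z$ shows that the minimizers stay bounded, and that $P$ tends to $0$ along them as $t\to0^+$.

By semialgebraic choice and stratification \cite{BCR}, there is a semialgebraic section of $Z_0$ over $\Theta$ which is $C^1$ on an open set $O\subset\Theta$ of full measure in $\Theta$. Let $\psi(\theta)$ be the value of $\Psi$ along it.

\smallskip\emph{A complex variety containing the section.} For fixed complex $\theta$ and $t\ne0$, the complex solutions of \eqref{eq:crit} are finite in number. To see this, put $\varrho=\max(|z_{l\nu}|,|y_i|^{1/q})$. The derivatives of $P$ in $z$ and $y$ are $O(\varrho^{2Aq})$. If $\varrho$ is large, then in the equation of the variable realizing $\varrho$, the term coming from $tR$ has size at least a constant times $\varrho^{2Aq+1}$. So the solution set is bounded, hence finite.

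Substitute $y_i=\sqrt{-1}+w_i^q$. Then \eqref{eq:crit} becomes a system in $(\theta,t,z,w)$ of degree at most $Lq$, and the $\Psi_i$ also have degree at most $Lq$. Let $V$ be the union of the components of the solution set that are not contained in $\{t=0\}$. By the previous paragraph, $\dim V\le N+1$. So $V_0=V\cap\{t=0\}$ has dimension at most $N$. By B\'ezout's inequality \cite{He}, the degrees of its components add up to at most $(Lq)^{nk+m}$.

A real $y$ has $q^m$ distinct preimages $w$, which depend continuously on $y$. Hence every point of $Z_0$ lifts to $q^m$ points of $V_0$.

\smallskip\emph{Counting preimages.} If $s\ge\min(M,N)$, we may take for $W$ the kernel of $d\psi$. Otherwise, fix a set $I$ of $s+1$ components of $\Psi$ and a set $J$ of $s+1$ coordinates of $\theta$. Consider the map
$$(\Psi_I,\theta_{J^c}):V_0\to\mathbb C^N .$$
Since $\dim V_0\le N$, its fibers are finite outside a proper algebraic subset of $\mathbb C^N$. By B\'ezout's inequality, a finite fiber has at most $(Lq)^{nk+m+s+1}$ points.

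Each $\theta\in O$ contributes $k!\,q^m$ distinct points to one fiber, because the $z_l$ are distinct. So the map $\theta\mapsto(\psi_I(\theta),\theta_{J^c})$, from $O$ to $[-1,1]^N$, takes almost every value at most
$$L^{nk+m+s+1}\,q^{s+1}\,\frac{q^{nk}}{k!}\le c^dq^{s+1}$$
times. Here we used $q^{nk}/k!\le e^{q^n}\le e^{Ad}$, and $c$ depends on $n$ and $A$. The area formula now gives
$$\int_O\Big|\det\frac{\partial\psi_I}{\partial\theta_J}\Big|\,d\theta\le2^Nc^dq^{s+1}.$$

If the $(s+1)$-st largest singular value of $d\psi$ exceeds $K$, then the absolute values of its minors of order $s+1$ add up to at least $K^{s+1}$, by the Cauchy--Binet formula. There are at most $2^{M+N}$ such minors. So this happens on a set of measure at most $c^d(q/K)^{s+1}$. At the other points of $O$, take for $W$ the orthogonal complement of the first $s$ right singular vectors.
\end{proof}

\end{document}
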